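# UNIFORM CHI-SQUARED TESTS FOR THE DIMENSION OF ITERATIVE HESSIAN TRANSFORMATION

Claude

*Autonomous unpublished manuscript*

Iterative Hessian transformation (IHT) estimates a subspace of the central mean subspace. Cook and Li (2004) obtained a chi-squared test for its dimension under normality, coverage and a restriction on heteroscedasticity. We give a test with the same chi-squared limit that needs none of these conditions and has optimal local power. We then ask whether the chi-squared critical value is valid uniformly over the whole null hypothesis, including arbitrarily weak signals. It is valid under a reflection symmetry that covers elliptical predictors, and the proof rests on a waist inequality for Gaussian measure. Without the symmetry it can fail completely, even for normal predictors. A second critical value restores uniform validity in general, with no loss of local power at regular points.

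*Key words and phrases.* Dimension reduction, Krylov subspace, minimum distance, order determination, waist inequality, weak identification.

**1. Introduction.** Dimension reduction for a conditional mean looks for a few linear combinations of a predictor $X\in\mathbb R^p$ that determine $E(Y|X)$. The smallest subspace spanned by such combinations is the central mean subspace (CMS) of Cook and Li (2002). Let $Z$ be the standardized predictor, center $Y$, and put

$$\beta=E(YZ),\qquad e=Y-\beta^TZ,\qquad H=E(eZZ^T).$$

The IHT subspace $\mathcal S_{\rm IHT}$ is the column space of $B=(\beta,H\beta,\ldots,H^{p-1}\beta)$. It lies in the CMS when $E(Z|P_{\rm CMS}Z)$ is linear in $Z$, which is called the linearity condition. Its dimension $k$ is estimated by testing $H_{0,j}:k\le j$ for $j=0,1,\ldots,p-1$ in turn.

Cook and Li (2004) based their test on the sum of the $p-j$ smallest eigenvalues of $n\widehat B\widehat B^T$. Their Theorem 4 gives a multiple of this sum the limit $\chi^2_{p-k}$ when $j=k$, under three conditions:

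(C1) $\mathcal S_{\rm IHT}$ equals the CMS.

(C2) $Z$ is normal.

(C3) $E(e^2|Z)$ depends on $Z$ only through its projection on the CMS.

Without these conditions, their Theorem 5 states a limit that is a weighted sum of $(p-k)^2$ chi-squared variables. Both theorems concern a fixed regression with $k=j$. But $H_{0,j}$ also contains regressions with $k<j$, and regressions in which the last direction is barely detectable because a coefficient is small or two eigenvalues of $H$ nearly coincide.

Much has been learned about rank tests in general. Minimum distance statistics were studied by Cragg and Donald (1993, 1997) and, for dimension reduction, by Cook and Ni (2005). Wald and bootstrap tests were given by Bura and Yang (2011) and Portier and Delyon (2014). These methods work with the estimated matrix as a whole. For $\widehat B$, the relevant covariance matrix has order $(p-k)^2$ but, as we shall see, rank at most $p-k$. This count is familiar from normal envelope models [Cook, Li and Chiaromonte (2010)]. Recent tests for the related Krylov sequence of partial least squares address predictive value instead of dimension [Lenartowicz and Plisiecki (2026)].

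Validity over a whole null hypothesis is harder. Chen and Fang (2019) showed that standard rank tests can overreject when the true rank is below the hypothesized one, and gave bootstrap tests with pointwise size control. For linear rank restrictions, chi-squared bounds hold under Kronecker covariance structure [Cragg and Donald (1993), Guggenberger, Kleibergen, Mavroeidis and Chen (2012)] and can fail without it [Lee (2015)]. Andrews and Mikusheva (2016) obtained uniformly valid critical values for curved hypotheses from a bound on curvature. The hypothesis $H_{0,j}$ is singular for $j\geq1$, and we know of no earlier uniform result for it.

We prove the following, with $p$ fixed and under moment and nondegeneracy conditions.

1. The $\chi^2_{p-j}$ limit holds without (C1)–(C3) or the linearity condition. It persists under weak signals whenever the statistic for $H_{0,j-1}$ diverges, and the local power is optimal (Theorems 1–3).
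2. Under a reflection symmetry, the $\chi^2_{p-j}$ critical value is valid uniformly over $H_{0,j}$, with no condition on signal strength or eigenvalue gaps (Theorem 5).
3. Without the symmetry, its rejection probability can be arbitrarily close to 1 (Theorem 6).
4. A test using two chi-squared critical values is uniformly valid in general and keeps the optimal local power (Theorem 7).

Section 2 introduces the statistics. Section 3 treats the regular case, Section 4 the symmetric case and Section 5 the general case. Implementation is described in Section 6, and the lemmas are proved in the Appendix.

## 2. Foundations.

2.1. *Formulation of hypotheses.* Let $\Theta$ be the space of pairs $(b,M)$, with $b\in\mathbb R^p$ and $M$ a symmetric $p\times p$ matrix. Its inner product is $b^Tb'+\operatorname{tr}(MM')$, and $|\cdot|$ denotes the Euclidean or Frobenius norm throughout. Write $\theta=(\beta,H)$, and let

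$$\mathcal N_j=\{(b,M):\operatorname{rank}(b,Mb,\ldots,M^jb)\le j\}.$$

This is a closed cone, and $H_{0,j}$ says that $\theta\in\mathcal N_j$. We set $\mathcal N_{-1}=\varnothing$.

An orthogonal matrix $O$ acts isometrically on $\Theta$ by $O\cdot(b,M)=(Ob,OMO^T)$. For a subspace $U$ with projection $P_U$, let $Q_U=I-P_U$ and $R_U=P_U-Q_U$. The reflection $R_U$ fixes

$$\Theta_U=\{(b,M):b\in U,\ MU\subseteq U\}$$

and acts as $-1$ on $\Theta_U^\perp$. If $\dim U=j$, then $\dim\Theta_U^\perp=(j+1)(p-j)$. An invariant subspace of a symmetric matrix can be enlarged by adjoining eigenvectors, so

$$\mathcal N_j=\bigcup_{\dim U=j}\Theta_U.$$

2.2. *Initial expansions.* Let $E_n$ denote the average over $n$ independent observations. Let $\widehat Z$ be the predictor standardized by its sample mean and covariance, and $\hat e$ the least squares residual. Put $\hat\beta=E_n(Y\widehat Z)$, $\widehat H=E_n(\hat e\widehat Z\widehat Z^T)$ and $\hat\theta=(\hat\beta,\widehat H)$. Define

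$$W=ZZ^T-I,\qquad G_l=E(Z_lZZ^T),\qquad \rho=W-\sum_{l=1}^pZ_lG_l,$$

$$\psi=\Big(eZ+\tfrac12W\beta,\ \ e\rho-H-\tfrac12(WH+HW)\Big).\tag{1}$$

Let $V$ be the covariance operator of $\psi$ on $\Theta$. Let $\hat\psi$ be (1) with every quantity replaced by its sample version, and $\widehat V=E_n(\hat\psi\otimes\hat\psi)$.

An affine transformation of $X$ changes $\hat\theta$ and $\hat\psi$ by a common orthogonal action. An affine transformation of $Y$ multiplies them by a common scalar. Our statistics are unaffected by both, so we may take $X=Z$ and $E(Y)=0$ in the analysis.

We consider classes $\mathcal P$ of distributions satisfying the first or both of these conditions:

(M) Over $\mathcal P$, $E(Y^2)$ is bounded and $(1+e^2)(1+|Z|^4)$ is uniformly integrable.

(V) Over $\mathcal P$, the smallest eigenvalue of $V$ is bounded away from zero.

For a single distribution, (V) holds if $\operatorname{Var}(Y|X)>0$ almost surely and $X$ is not concentrated on a quadric. Indeed, if $\langle(a,A),\psi\rangle=0$ almost surely, then the coefficient $a^TZ+\operatorname{tr}(A\rho)$ of $e$ vanishes. This forces $A=0$ and $a=0$.

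LEMMA 1. *Let $P_n$ be any sequence from a class satisfying* (M)*, with parameters $\theta_n$ and $V_n$. Then*

$$\xi_n\equiv\sqrt n(\hat\theta-\theta_n)=\sqrt nE_n\psi+o_p(1),\qquad \widehat V-V_n=o_p(1).$$

*The $V_n$ are bounded, and the bounded Lipschitz distance between the law of $\xi_n$ and $N(0,V_n)$ tends to zero.*

2.3. *The test statistic.* For a set $\mathcal A\subseteq\Theta$, let

$$d_V(x,\mathcal A)=\inf_{a\in\mathcal A}\langle x-a,V^{-1}(x-a)\rangle^{1/2}.$$

We write $d$ when $V$ is the identity. Our main statistic is

$$D_j=n\,d_{\widehat V}(\hat\theta,\mathcal N_j)^2,$$

with $D_{-1}=\infty$, and with $D_j=0$ for $j\geq0$ if $\widehat V$ is singular. We fix a level $\alpha$ and write $c_\nu$ for the upper $\alpha$ quantile of $\chi^2_\nu$.

## 3. Asymptotic distribution for the regular case.

3.1. *A fixed regression.* We begin with a statistic in closed form. Suppose $k<p$, and let $q$ be the monic polynomial of degree $k$ with $q(H)\beta=0$. Let the columns of $\Gamma_0$ be an orthonormal basis of $\mathcal S_{\rm IHT}^\perp$, and define

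$$\mathcal L(b,M)=\Gamma_0^T\frac{d}{dt}\,q(H+tM)(\beta+tb)\Big|_{t=0},\qquad \Omega=\operatorname{Var}(\mathcal L\psi).$$

The map $\mathcal L$ is onto $\mathbb R^{p-k}$. This is clear for $k=0$. Otherwise take an eigenvector $u\perp\mathcal S_{\rm IHT}$ of $H$ with eigenvalue $\mu$, and $w\in\mathcal S_{\rm IHT}$. Then

$$\mathcal L(0,uw^T+wu^T)=\{w^Tq_\mu(H)\beta\}\,\Gamma_0^Tu,\qquad q_\mu(x)=\frac{q(x)-q(\mu)}{x-\mu}.$$

Since $q_\mu$ is monic of degree $k-1$, the vector $q_\mu(H)\beta$ is a nonzero element of $\mathcal S_{\rm IHT}$, and the claim follows. So $\Omega$ is nonsingular whenever $V$ is.

For a hypothesized value $j$, let $\hat q$ minimize $|\hat q(\widehat H)\hat\beta|$ over monic polynomials of degree $j$. Let $\widehat\Gamma_0$ be an orthonormal basis of the complement of $\operatorname{Span}(\hat\beta,\ldots,\widehat H^{j-1}\hat\beta)$. Form $\widehat\Omega$ from $\hat\theta$, $\hat q$, $\widehat\Gamma_0$ and $\widehat V$, and put

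$$S_j=n\,\hat r^T\widehat\Omega^{-1}\hat r,\qquad \hat r=\widehat\Gamma_0^T\widehat H^j\hat\beta.$$

When $j=k$, we have $\hat q\to q$ in probability, and the basis can be chosen so that $\widehat\Gamma_0\to\Gamma_0$. Thus $\widehat\Omega\to\Omega$. Also $\hat r=\widehat\Gamma_0^Tq(\widehat H)\hat\beta$, because $\widehat\Gamma_0^T$ annihilates the terms of lower degree. Hence $\sqrt n\,\hat r=\mathcal L\xi_n+o_p(1)$, and Lemma 1 gives our first result.

THEOREM 1. *If a fixed distribution satisfies* (M)*, $k<p$ and $\Omega$ is nonsingular, then $S_k\xrightarrow{\mathcal L}\chi^2_{p-k}$.*

The same calculation identifies the limit of the statistic of Cook and Li (2004). Take $\operatorname{Var}(Y)=1$ and $E(Y^4)<\infty$. Their rescaling of $Y$ adds a multiple of $\theta$ to $\psi$, which has no effect because $\mathcal L\theta=0$. By their Section 2.3, the eigenvalue sum has the same limit as $n|\Gamma_0^T\widehat B\Psi_0|^2$, where $\Psi_0$ is an orthonormal basis of the kernel of $B$.

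The columns of $\Psi_0$ are the coefficient vectors of polynomials $g_aq$, where the $g_a$ form a basis of the polynomials of degree less than $p-k$. With $H_0=\Gamma_0^TH\Gamma_0$,

$$\sqrt n\,\Gamma_0^Tg_a(\widehat H)q(\widehat H)\hat\beta=g_a(H_0)\mathcal L\xi_n+o_p(1).$$

The limit is therefore a weighted sum of only $p-k$ independent $\chi^2_1$ variables. The weights are the eigenvalues of $\Xi\Omega$, where $\Xi=\sum_ag_a(H_0)^2$ is positive definite. A positive multiple of $\chi^2_{p-k}$ can arise only if $\Omega$ is nonsingular, so Theorem 1 covers the regressions to which their Theorem 4 applies.

Their Theorem 5 also needs a correction for skewed predictors. Its expansion has $eW$ in place of $e\rho$, because the proof of their Lemma 1 uses normality to discard third moments. For example, let $p=2$, $E(Z_2|Z_1)=0$ and $Y=bZ_1+\varepsilon$, with $b\neq0$ and independent noise. The single weight is then

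$$b^2E(\varepsilon^2)\{E(Z_1^2Z_2^2)-(EZ_1Z_2^2)^2\},$$

and their formula omits the subtracted term.

3.2. *Weak signals.* To let the regression vary with $n$, we need to know how far the linear approximation to $\mathcal N_j$ extends. For a skew-symmetric matrix $K$, write $K\theta=(K\beta,KH-HK)$. If $\theta\in\mathcal N_j\setminus\mathcal N_{j-1}$ has IHT subspace $U$, define

$$\mathcal K=\{A-A^T:A=Q_UAP_U\},\qquad \mathcal T_\theta=\Theta_U+\{K\theta:K\in\mathcal K\}.$$

LEMMA 2. *Let $\theta\in\mathcal N_j$ and $s=d(\theta,\mathcal N_{j-1})>0$. Then $\mathcal T_\theta$ has codimension $p-j$. If the eigenvalues of $V$ lie in $[1/a,a]$, then for every $x\in\Theta$,*

$$|d_V(\theta+x,\mathcal N_j)-d_V(x,\mathcal T_\theta)|\le C|x|^2/s,$$

*where $C$ depends only on $a$.*

The bound involves neither $|\theta|$ nor the eigenvalue gaps of $H$, except through $s$. Suppose that

$$\sqrt n\,d(\theta_n,\mathcal N_{j-1})\to\infty,\qquad n\,d_{V_n}(\theta_n,\mathcal N_j)^2\to\delta<\infty.\tag{2}$$

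Let $\theta_n^0$ be a nearest point of $\mathcal N_j$ to $\theta_n$. Then $h_n=\sqrt n(\theta_n-\theta_n^0)$ is bounded, and $\sqrt n\,d(\theta_n^0,\mathcal N_{j-1})\to\infty$. Lemmas 1 and 2 give

$$D_j^{1/2}=d_{\widehat V}(h_n+\xi_n,\mathcal T_{\theta_n^0})+o_p(1),\qquad d_{V_n}(h_n,\mathcal T_{\theta_n^0})^2\to\delta.$$

Every subsequence has a further subsequence along which $h_n$, $V_n$ and $\mathcal T_{\theta_n^0}$ converge. Along it, $D_j$ converges to the squared Mahalanobis distance from a normal vector to a subspace of codimension $p-j$. This establishes the next theorem.

THEOREM 2. *Let $P_n$ belong to a class satisfying* (M) *and* (V)*. Under* (2)*, $D_j$ converges in distribution to $\chi^2_{p-j}(\delta)$, the chi-squared law with noncentrality $\delta$.*

By Lemma 1, the first condition in (2) is equivalent to $D_{j-1}\to\infty$ in probability.

3.3. *Local power.* Fix $P$ with $k=j<p$, nonsingular $V$ and $E(Y^2+Y^2|Z|^4+|Z|^6)<\infty$. For $t\in\Theta$, define

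$$dP_t\propto\{1+\tanh\langle t,V^{-1}\psi\rangle\}\,dP.$$

This family is differentiable in quadratic mean at $0$, with score $V^{-1}\psi$ [van der Vaart (1998), Example 25.16]. For small $t$ its densities are bounded, it satisfies (M) and (V), and $V(P_t)\to V$ as $t\to0$. The parameter $\theta$ is a smooth function of the means of finitely many square integrable monomials, with influence function $\psi$. Hence $\theta(P_t)=\theta+t+o(|t|)$.

Let $\mathbb S_\delta$ be the sphere of squared radius $\delta>0$ in the orthogonal complement of $\mathcal T_\theta$, both taken in the inner product $\langle\cdot,V^{-1}\cdot\rangle$. For $h\in\mathbb S_\delta$, Lemma 2 shows that $P_{h/\sqrt n}$ satisfies (2).

For any sequence of tests, every subsequence has a further subsequence along which the local power functions converge to that of a test in the experiment $N(h,V)$ [Lehmann and Romano (2005), Theorem 13.4.1]. In that experiment, consider $h=0$ against the uniform mixture over $\mathbb S_\delta$. The likelihood ratio at $x$ is an increasing function of $d_V(x,\mathcal T_\theta)$. The Neyman–Pearson lemma and dominated convergence now give the following.

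THEOREM 3. *In this setting, let $\varphi_n$ be any tests with $\limsup E_P\varphi_n\le\alpha$. The upper limit of their power against $P_{h/\sqrt n}$, averaged uniformly over $h\in\mathbb S_\delta$, is at most*

$$\Pr\{\chi^2_{p-j}(\delta)>c_{p-j}\}.$$

*The test that rejects when $D_j>c_{p-j}$ attains this value at every $h\in\mathbb S_\delta$.*

## 4. Asymptotic level for the symmetric case.

4.1. *The constraint.* We now drop (2) and assume instead:

(S) There is a $j$-dimensional subspace $U$ such that $\theta\in\Theta_U$ and $V$ commutes with the action of $R_U$.

Suppose that $R_UZ$ has the same law as $Z$, and that $E(Y|Z=z)$ and $E(Y^2|Z=z)$ are unchanged by $z\mapsto R_Uz$. Then $R_U\cdot\theta=\theta$ and $\psi(R_Uz,e)=R_U\cdot\psi(z,e)$. Since $\psi$ is affine in $e$, (S) follows.

In particular, (S) holds when $X$ is elliptical and the conditional mean and variance of $Y$ depend on at most $j$ linear combinations. It therefore holds under (C2) and (C3) whenever the CMS has dimension at most $j$, with or without (C1). Ellipticity can be replaced by conditional symmetry of $Q_UZ$ given $P_UZ$, which permits heteroscedasticity among the predictors.

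4.2. *A waist inequality.* Let $F$ be a continuous map from $\mathbb R^N$ to the $(j+m)\times(j+1)$ matrices, where $m\ge1$, such that

$$F(-x)=\operatorname{diag}(I_j,-I_m)F(x).\tag{3}$$

Let $\mathcal X=\{x:\operatorname{rank}F(x)\le j\}$, and let $\zeta$ have the standard normal law $\gamma$ on $\mathbb R^N$. We shall show that $d(\zeta,\mathcal X)$ is stochastically no larger than $\chi_m$.

For $j=0$, $\mathcal X$ is the zero set of an odd map, and the result is due to Akopyan and Karasev (2020). We follow their scheme, which goes back to Gromov (2003); see also Klartag (2017). The scheme cuts space into thin convex cells whose centers lie in $\mathcal X$. The additional step here is to attach a null vector of $F$ to each cell.

By (3), $\mathcal X$ is symmetric and contains $0$. This settles the case $N\le m$, so assume $N>m$. Let $A_0,A_1,\ldots$ run cyclically through the $J=\binom N{m+1}$ coordinate subspaces of dimension $m+1$.

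Choose a unit vector $u_*\in A_0$ and let $C_\varnothing=\{x:u_*^Tx>0\}$. For each word $w\in\{+,-\}^l$ with $0\le l<L$, choose a unit vector $u_w\in A_{l+1}$. Split $C_w$ into two open cells of equal Gaussian measure by a hyperplane with normal $u_w$. Call them $C_{w+}$ and $C_{w-}$, with $u_w$ pointing into $C_{w+}$. Up to a null set, the cells $\pm C_w$ with $w$ of length $l$ partition $\mathbb R^N$. Let $\mathcal F_l$ be the $\sigma$-field they generate, and put $\Lambda_l=\operatorname{Var}(\zeta|\mathcal F_l)$.

A *center map* assigns a point $x(C)$ to each nonempty open convex set $C$. It must satisfy $x(-C)=-x(C)$ and be continuous for the distance $\gamma(C\triangle C')$. We write $\zeta_C$ for $\zeta$ conditioned on $C$, and $\lambda_{m+1}(\cdot)$ for the $(m+1)$st largest eigenvalue.

LEMMA 3. *For every center map and every $L$, the normals can be chosen so that $x(C_w)\in\mathcal X$ for all $w$ of length $L$.*

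LEMMA 4. *There is an absolute constant $c$ such that, for every multiple $L$ of $J$ and every choice of normals, $E\{\lambda_{m+1}(\Lambda_L)^{m+1}\}\le cNJ/L$.*

LEMMA 5. *For each $t>0$ there are a center map and a number $\delta_0>0$ such that $\lambda_{m+1}(\operatorname{Var}\zeta_C)\le\delta_0$ implies*

$$\Pr\{|\zeta_C-x(C)|\le(1+t)r+3t\}\ge\Pr(\chi_m\le r)-2t\qquad\text{for all }r\ge0.$$

Fix $t$, take the center map of Lemma 5, and choose normals by Lemma 3. All the cells $\pm C_w$ then have centers in $\mathcal X$. By Lemma 4, the total measure of the cells with $\lambda_{m+1}>\delta_0$ tends to zero as $L\to\infty$. Averaging over the cells gives

$$\Pr\{d(\zeta,\mathcal X)\le(1+t)r+3t\}\ge\Pr(\chi_m\le r)-2t.$$

Letting $t\downarrow0$ proves the inequality.

THEOREM 4. *If $F$ is continuous and satisfies* (3)*, then $\Pr\{d(\zeta,\mathcal X)\le r\}\ge\Pr(\chi_m\le r)$ for all $r\ge0$.*

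4.3. *Uniform level.* Let $(\theta,V)$ satisfy (S), with $V$ nonsingular, and let $\xi\sim N(0,V)$. The projections $\xi_+$ and $\xi_-$ of $\xi$ on $\Theta_U$ and $\Theta_U^\perp$ are independent, and $V^{1/2}$ preserves both subspaces. Condition on $\xi_+$, and for $x\in\Theta_U^\perp$ put

$$(b,M)=\theta+\xi_++V^{1/2}x,\qquad F(x)=(b,Mb,\ldots,M^jb).$$

Replacing $x$ by $-x$ applies $R_U$ to $(b,M)$, so $F(-x)=R_UF(x)$. In a basis adapted to $U$, this is (3) with $m=p-j$. Moreover, $x\in\mathcal X$ exactly when $(b,M)\in\mathcal N_j$. Thus $d_V(\theta+\xi,\mathcal N_j)\le d(V^{-1/2}\xi_-,\mathcal X)$, and Theorem 4 yields

$$\Pr\{d_V(\theta+\xi,\mathcal N_j)>r\}\le\Pr(\chi_{p-j}>r).\tag{4}$$

This holds exactly, for every size of $\theta$.

Now take any sequence $P_n$ from a class satisfying (M), (V) and (S). The functions

$$g_n(x)=d_{V_n}(\sqrt n\,\theta_n+x,\mathcal N_j)$$

are uniformly Lipschitz and vanish at $0$. Since $\mathcal N_j$ is a cone, Lemma 1 gives

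$$D_j^{1/2}=\{1+o_p(1)\}g_n(\xi_n)=g_n(\xi_n)+o_p(1).$$

It also shows that the bounded Lipschitz distance between the laws of $g_n(\xi_n)$ and $g_n(N(0,V_n))$ tends to zero. We apply (4) to $(\sqrt n\,\theta_n,V_n)$ and use the continuity of the chi distribution. As the sequence was arbitrary, we obtain the following theorem.

THEOREM 5. *Suppose that $\mathcal P$ satisfies* (M) *and* (V)*, and that each of its members satisfies* (S)*. Then for every $t>0$,*

$$\limsup_{n\to\infty}\ \sup_{P\in\mathcal P}P(D_j>t)\le\Pr(\chi^2_{p-j}>t).$$

By Theorem 2, equality holds as soon as $\mathcal P$ contains one regression with $k=j$.

## 5. Asymptotic level for the general case.

5.1. *Failure of a single critical value.* It is natural to hope that (S) can be removed from Theorem 5. We show that it cannot, even under (C1) and (C2).

Let $p=j+1$, let $v_1,\ldots,v_p$ be the standard basis, and put $\lambda_i=2^i$. Define $\theta^0=(\beta^0,H^0)$ by

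$$\beta^0=2\sum_{i\le j}\lambda_iv_i,\qquad H^0=\sum_{i\le j}\lambda_iv_iv_i^T.$$

For small $a>0$, put

$$z_i=v_i+\frac a{\lambda_i}v_p,\qquad \phi(z)=(z,zz^T-I),\qquad \theta(s)=\theta^0+\sum_{i\le j}\lambda_is_i\phi(z_i).$$

A pair $(b,M)$ lies in $\mathcal N_{p-1}$ exactly when some eigenvector of $M$ is orthogonal to $b$. Up to a multiple of $I$, the matrix part of $\theta(s)$ has leading block $\operatorname{diag}\{\lambda_i(1+s_i)\}$, border entries $as_i$ and corner entry $O(a^2)$. The vector part has entries $b_i=\lambda_i(2+s_i)$ and $b_p=a\sum s_i$.

Restrict $s$ to the cube $[-\frac14,\frac14]^j$. For small $a$ the eigenvalues are simple, and the eigenvectors near $v_1,\ldots,v_j$ are not orthogonal to $b$. The remaining eigenvector is

$$u=v_p-a\sum_{i\le j}\frac{s_i}{\lambda_i(1+s_i)}v_i+O(a^2).$$

Uniformly on the cube, therefore,

$$u^Tb=-af(s)+O(a^2),\qquad f(s)=\sum_{i\le j}\frac{s_i}{1+s_i}.$$

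Fix $a=a(j)$ so small that, on the cube, $\theta(s)\in\mathcal N_j$ implies $|f(s)|\le1$.

Let $\tau=j^{-1/4}$ and $\eta\sim N(0,I_j)$. Since $f(s)=\sum s_i-\sum s_i^2/(1+s_i)$, the event

$$\max_i|\tau\eta_i|\le\tfrac18,\qquad f(\tau\eta)\le-\tfrac12\sqrt j$$

has probability tending to 1 as $j\to\infty$. On the cube, $|\nabla f|\le2\sqrt j$. So on this event, for $j\ge16$, the point $\tau\eta$ is at distance at least $\frac18$ from both the outside of the cube and the part of the cube where $|f|\le1$. Hence

$$\inf\{|\eta-\eta'|:\theta(\tau\eta')\in\mathcal N_j\}\ge j^{1/4}/8\tag{5}$$

with probability tending to 1.

It remains to realize this configuration by a regression. Let $Z\sim N(0,I_p)$, let $\varepsilon\sim N(0,1)$ be independent of $Z$, and let $B_{il}$ be the ball of radius $1/l$ about $z_i$. Put

$$\sigma_l^2(z)=\frac1l+\sum_{i\le j}\frac{\tau^2\lambda_i^2\,1(z\in B_{il})}{\Pr(Z\in B_{il})},$$

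$$Y=n^{-1/2}\{Z^T\beta^0+\tfrac12(Z^TH^0Z-\operatorname{tr}H^0)\}+\sigma_l(Z)\varepsilon.$$

Then $\theta_n=\theta^0/\sqrt n$, and both $\mathcal S_{\rm IHT}$ and the CMS equal $\operatorname{Span}(v_1,\ldots,v_j)$. For fixed $l$, (M) and (V) hold, and

$$V_n\to V^{(l)}=E\{\sigma_l^2(Z)\,\phi(Z)\otimes\phi(Z)\}.$$

With $\zeta$ standard normal on $\Theta$, Lemma 1 shows that $D_j^{1/2}$ converges in distribution to

$$\Delta_l=\min\{|\zeta-\zeta'|:\theta^0+(V^{(l)})^{1/2}\zeta'\in\mathcal N_j\}.$$

As $l\to\infty$, $V^{(l)}\to V^{(\infty)}=\sum_i\tau^2\lambda_i^2\phi(z_i)\otimes\phi(z_i)$. Since $\mathcal N_j$ is closed, $\liminf\Delta_l\ge\Delta_\infty$.

The $\phi(z_i)$ are linearly independent. By polar decomposition, $\theta^0+(V^{(\infty)})^{1/2}\zeta=\theta(\tau\eta)$, where $\eta$ is the coordinate vector of the projection of $\zeta$ on the range of $V^{(\infty)}$ in a suitable orthonormal basis. So $\Delta_\infty$ is the left side of (5). We choose first $j$ and then $l$ large, and apply Fatou's lemma, to reach the following conclusion.

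THEOREM 6. *For any $t,\epsilon>0$ there are a dimension $p$ and a sequence of regressions with $k=p-1$, satisfying* (M), (V), (C1) *and* (C2)*, such that*

$$\liminf_{n\to\infty}P_n(D_{p-1}>t)\ge1-\epsilon.$$

Thus no critical value for $D_j$ that depends only on $p-j$ is uniformly valid in general.

5.2. *A uniformly valid test.* Theorem 2 shows that failure is possible only when $D_{j-1}$ does not diverge. We can therefore use the familiar device of selecting a critical value by a measure of identification strength [Andrews and Cheng (2012)]. Take $\kappa_n\to\infty$ with $\kappa_n=o(n)$, for example $\kappa_n=\log n$. Reject $H_{0,j}$ when

$$D_j>\begin{cases}c_{p-j},&\text{if }D_{j-1}>\kappa_n,\\ c_{(j+1)(p-j)},&\text{otherwise.}\end{cases}\tag{6}$$

Consider any sequence of null distributions. By passing to a subsequence, we may suppose that $\sqrt n\,d(\theta_n,\mathcal N_{j-1})$ has a limit in $[0,\infty]$.

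If the limit is infinite, Theorem 2 applies with $\delta=0$. Rejection implies $D_j>c_{p-j}$, so its limiting probability is at most $\alpha$.

If the limit is finite, then $D_{j-1}=O_p(1)$, and the larger critical value is used with probability tending to 1. Choose $U_n$ of dimension $j$ with $\theta_n\in\Theta_{U_n}$. Then

$$D_j\le d_{\widehat V}(\xi_n,\Theta_{U_n})^2\xrightarrow{\mathcal L}\chi^2_{(j+1)(p-j)},$$

and the limiting rejection probability is again at most $\alpha$.

Finally, if $\theta_n$ stays away from $\mathcal N_i$, then $D_i/n$ is bounded away from zero in probability. With $i=j-1$, this shows that (6) eventually uses the smaller critical value. With $i=j$, it shows that (6) is consistent.

Let $\hat k$ be the first $j$ that is not rejected, or $p$ if all are rejected. The event $\hat k>k$ requires rejection of $H_{0,k}$. We collect these conclusions in a theorem.

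THEOREM 7. *Let $\mathcal P$ be any class satisfying* (M) *and* (V).

(i) *For each $j$,*

$$\limsup_{n\to\infty}\ \sup_{P\in\mathcal P:\,k\le j}P\{(6)\text{ rejects}\}\le\alpha.$$

(ii) *At each fixed $P\in\mathcal P$ with $k=j$, the rejection probability tends to $\alpha$. In the setting of Theorem* 3*, the test attains the optimal local power.*

(iii) *We have $\limsup_n\sup_{P\in\mathcal P}P(\hat k>k)\le\alpha$. For each fixed $P\in\mathcal P$ with $k<p$, $P(\hat k=k)\to1-\alpha$.*

**6. Implementation.** Let $\Gamma_1$ and $\Gamma_0$ be orthonormal bases of $U$ and $U^\perp$. The subspace $\Theta_U$ is the kernel of $g_U(b,M)=\operatorname{vec}\{\Gamma_0^T(b,M\Gamma_1)\}$. Therefore

$$D_j=\min_{\dim U=j}\ n\,g_U(\hat\theta)^T\big[E_n\{g_U(\hat\psi)g_U(\hat\psi)^T\}\big]^{-1}g_U(\hat\theta).$$

The span of the first $j$ sample IHT vectors is a natural starting value. The uniform results refer to the global minimum, so several starting values should be tried.

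The statistic $S_j$ needs no optimization. For a fixed regression with $k=j$, the map $\mathcal L$ vanishes on $\mathcal T_\theta$, and a comparison of dimensions gives $\ker\mathcal L=\mathcal T_\theta$. Under (M) and (V), Lemma 2 then yields $S_k-D_k=o_p(1)$. We make no claim of uniformity for $S_j$.

**7. Discussion.** Conditions (C1)–(C3) are unnecessary for a chi-squared limit at a fixed regression. Under weak signals, however, some structure is needed if a single critical value is to be used. The symmetry implied by (C2) and (C3) suffices, and normality alone does not.

Under the linearity condition, Theorem 7 makes $\hat k$ a uniformly valid asymptotic lower confidence bound for the dimension of the CMS. It does not decide whether IHT covers the CMS. We have kept $p$ fixed, although the Gaussian inequality (4) holds in every dimension. We do not know how far the degrees of freedom in the conservative branch of (6) can be reduced, and we have not studied finite-sample performance numerically.

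## APPENDIX: PROOFS OF LEMMAS

PROOF OF LEMMA 1. Uniform integrability supplies the weak laws of large numbers used below. Let $\widehat\Sigma$ be the sample covariance of $Z$, and $\hat b$ the least squares slope on $Z$. Then

$$\widehat\Sigma^{\pm1/2}=I\pm\tfrac12E_nW+O_p(n^{-1}),\qquad \hat b=\beta+E_n(eZ)+O_p(n^{-1}).$$

Since $\hat\beta=\widehat\Sigma^{1/2}\hat b$, this gives the first component of (1).

The residual $\hat e=e-\bar e-(\hat b-\beta)^T(Z-\bar Z)$ is orthogonal in the sample to every affine function of $Z$. Hence

$$\widehat\Sigma^{1/2}\widehat H\widehat\Sigma^{1/2}=E_n(\hat e\rho)=E_n(e\rho)+o_p(n^{-1/2}),$$

where the last step uses $E\rho=0$ and $E(Z_l\rho)=0$. Since $E(e\rho)=H$, multiplying on both sides by $\widehat\Sigma^{-1/2}$ gives the second component.

Under (M), $|\psi|^2$ is uniformly integrable. So $V_n$ is bounded, $E_n(\psi\otimes\psi)-V_n=o_p(1)$, and the Lindeberg theorem applies along every subsequence on which $V_n$ converges. Finally, with factors that do not depend on the observation,

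$$|\hat\psi-\psi|\le o_p(1)(1+|e|)(1+|Z|^2)+O_p(n^{-1/2})(1+|Z|^3).$$

As $n^{-1}E_n|Z|^6\le n^{-1/2}(E_n|Z|^4)^{3/2}=o_p(1)$, we get $E_n|\hat\psi-\psi|^2=o_p(1)$. The assertion about $\widehat V$ follows. □

PROOF OF LEMMA 2. For $j=0$ we have $\mathcal T_\theta=\mathcal N_0$ and there is nothing to prove. Let $j\ge1$, let $w\in U$ be a unit vector, and let $U_1=U\cap w^\perp$. For every real $\mu$,

$$s^2\le d(\theta,\Theta_{U_1})^2=(w^T\beta)^2+2|P_{U_1}Hw|^2\le2\{(w^T\beta)^2+|(H-\mu I)w|^2\}.$$

This is a symmetric form of the bound on distance to uncontrollability [Eising (1984)]. Let $H'$ be any symmetric matrix and let $A=AP_U$. Applying the bound to the rows of $A$, taken in an eigenbasis of $H'$, gives

$$|A\beta|^2+|AH-H'A|^2\ge s^2|A|^2/2.\tag{7}$$

For $K=A-A^T\in\mathcal K$, we have $K\theta\in\Theta_U^\perp$ and $|K\theta|^2=|A\beta|^2+2|AH-HA|^2$. So (7) gives $|K|\le2|K\theta|/s$. In particular, $K\mapsto K\theta$ is injective, and $\mathcal T_\theta$ has codimension $(j+1)(p-j)-j(p-j)=p-j$.

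The matrices $e^{tK}$ act as isometries. Integrating in $t$ shows that, for every $y\in\Theta$,

$$|e^K\cdot y-y|\le2|K||y|,\qquad |e^K\cdot y-y-Ky|\le|K||Ky|.\tag{8}$$

First let $z=y+K\theta\in\mathcal T_\theta$, with $y\in\Theta_U$. The two summands are orthogonal, and $e^K\cdot(\theta+y)\in\mathcal N_j$. By (8),

$$d(\theta+z,\mathcal N_j)\le3|K||z|\le6|z|^2/s.\tag{9}$$

Conversely, let $\theta+z=(\beta',H')\in\Theta_{U'}$, with $\dim U'=j$. We claim that

$$d(z,\mathcal T_\theta)\le4\pi|z|^2/s.\tag{10}$$

This is trivial if $|z|>s/(4\pi)$, so assume otherwise. For $A=Q_{U'}P_U$,

$$A\beta=Q_{U'}(\beta-\beta'),\qquad AH-H'A=Q_{U'}(H-H')P_U.$$

Thus (7) gives $|A|\le\sqrt2|z|/s$. The quantity $|A|^2$ is the sum of the squared sines of the principal angles between $U$ and $U'$. Rotation through these angles gives $K\in\mathcal K$ with $e^KU=U'$ and

$$|K|\le\pi|A|/\sqrt2\le\pi|z|/s\le\tfrac14.$$

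By (8),

$$e^{-K}\cdot(\theta+z)-\theta=z-K\theta+r\in\Theta_U,\qquad |r|\le|K|(|K\theta|+2|z|).$$

Projection on $\Theta_U^\perp$ yields $|K\theta|\le|z|+|r|$, and hence $|K\theta|\le2|z|$. Therefore $|r|\le4\pi|z|^2/s$. Since $z+r\in\mathcal T_\theta$, (10) follows.

Both $\mathcal T_\theta$ and $\mathcal N_j-\theta$ contain $0$. Their $d_V$-nearest points to $x$ therefore have norm at most $2a|x|$. Applying (9) and (10) to these points completes the proof. □

PROOF OF LEMMA 3. There are $2^L$ normals, including $u_*$. Attach also a unit vector $c_w\in\mathbb R^{j+1}$ to each word $w$ of length $L$. The choices form the closed manifold

$$\mathcal M=(S^m)^{2^L}\times(S^j)^{2^L}.$$

Define $\Phi:\mathcal M\to(\mathbb R^{j+m})^{2^L}$ by $\Phi_w=F(x(C_w))c_w$. Each bisecting hyperplane is uniquely determined by its normal. By induction on the length of $w$, the cells vary continuously, so $\Phi$ is continuous. It suffices to show that $\Phi$ has a zero.

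Consider the following involutions of $\mathcal M$ and of the target space.

(a) Negate all normals. In the target, multiply each component by $\operatorname{diag}(I_j,-I_m)$.

(b) For a word $v$ of length less than $L$, negate $u_v$ and interchange the normals and the $c$'s indexed by $v{+}z$ and $v{-}z$, for all words $z$. In the target, permute the components in the same way.

(c) For a word $w$ of length $L$, negate $c_w$. In the target, negate component $w$.

They generate a group $\mathcal G$. Each element consists of a global sign, an automorphism of the binary tree, and a sign for each leaf. Hence

$$|\mathcal G|=2\cdot2^{2^L-1}\cdot2^{2^L}=2^{2^{L+1}}.$$

The action on $\mathcal M$ is free. A nontrivial global sign moves $u_*$. Failing that, a nontrivial tree automorphism negates the normal at a shortest word whose children it interchanges. Failing both, a nontrivial leaf sign moves some $c_w$.

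Operation (a) replaces every cell by its negative, and (b) relabels the cells. So (3) shows that $\Phi$ is equivariant. It thus defines a section of a vector bundle over $\mathcal M/\mathcal G$ whose rank equals the dimension of the base.

We construct a second section. Let $\pi$ delete the last coordinate in each $A_l$, and write $c_w=(c_w',c_w'')\in\mathbb R^j\times\mathbb R$. For $w=w_1\cdots w_L$, with the letters read as $\pm1$, put

$$\Phi_w^0=(c_w',\,c_w''y_w),\qquad y_w=\pi u_*+\sum_{l=0}^{L-1}w_{l+1}\,\pi u_{w_1\cdots w_l}.$$

This map is equivariant under (a), (b) and (c). The linear map from the $\pi u$'s to the $y_w$'s is the Haar transform, which is invertible. Hence $\Phi^0=0$ exactly when every $c_w'$ and every $\pi u$ vanishes.

There are $2^{2^{L+1}}$ such points, and they form a single orbit. Near each of them the $c_w'$ and $\pi u$ are local coordinates, in which the derivative of $\Phi^0$ is invertible. The bundle therefore has a transverse section with exactly one zero. Its top Stiefel–Whitney number is nonzero, so every continuous section has a zero. □

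For the last two proofs, call a density *$a$-strongly log-concave* if it is $\exp\{-|x|^2/(2a)\}$ times a log-concave function. This property is preserved by translation and orthogonal projection, and it implies that the covariance matrix is at most $aI$. Convolution with $N(0,\epsilon I)$ replaces $a$ by $a+\epsilon$. See Brascamp and Lieb (1976) and Saumard and Wellner (2014). Each $\zeta_C$ is 1-strongly log-concave.

PROOF OF LEMMA 4. Let $\mu_l=E(\zeta|\mathcal F_l)$. On a cell of level $l$, the next cut is at the conditional median of $u^T\zeta$, for a unit vector $u\in A_{l+1}$. Consequently $|u^T(\mu_{l+1}-\mu_l)|$ equals the conditional mean absolute deviation of $u^T\zeta$ about that median.

A log-concave real variable $y$ satisfies $Ey^2\le c(E|y|)^2$ for an absolute constant $c$ [Borell (1974)]. Thus

$$\lambda_{\min}(\Lambda_l|_{A_{l+1}})\le u^T\Lambda_lu\le c|\mu_{l+1}-\mu_l|^2,$$

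where $\Lambda|_A$ is the principal submatrix corresponding to $A$. The martingale increments satisfy $\sum_lE|\mu_{l+1}-\mu_l|^2\le N$.

Also $E(\Lambda_L|\mathcal F_l)\le\Lambda_l$, and $\lambda_{\min}$ is concave and monotone. Each coordinate subspace is used $L/J$ times, so

$$\sum_AE\lambda_{\min}(\Lambda_L|_A)\le cNJ/L.$$

Since $\Lambda_L\le I$, we have $\det(\Lambda_L|_A)\le\lambda_{\min}(\Lambda_L|_A)$. The sum of these principal minors is the elementary symmetric polynomial of degree $m+1$ in the eigenvalues of $\Lambda_L$. It is therefore at least $\lambda_{m+1}(\Lambda_L)^{m+1}$. □

PROOF OF LEMMA 5. Choose $\epsilon\in(0,t]$ with $\Pr(\sqrt\epsilon\,\chi_m>t)\le t$. Let $x(C)$ maximize

$$h(x)=E\exp\{-|\zeta_C-x|^2/(2\epsilon)\}.$$

This function is proportional to a $(1+\epsilon)$-strongly log-concave density, so the maximizer is unique. Clearly $x(-C)=-x(C)$. If $\gamma(C_i\triangle C)\to0$, the corresponding functions converge uniformly to $h$. As $h$ vanishes at infinity, their maximizers converge to $x(C)$. So this is a center map.

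Let $\Pi$ be the $m$-dimensional affine plane through $E\zeta_C$ spanned by $m$ leading eigenvectors of $\operatorname{Var}\zeta_C$. Let $\eta$ be the projection of $\zeta_C$ on $\Pi$. Then $E|\zeta_C-\eta|^2\le N\delta_0$.

Define $h_1$ as $h$, with $\eta$ in place of $\zeta_C$. Then

$$\sup_x|h(x)-h_1(x)|\le(N\delta_0/\epsilon)^{1/2}\equiv\omega.$$

The function $h_1$ is the product of a normal kernel orthogonal to $\Pi$ and a multiple of the density on $\Pi$ of $\eta+\sqrt\epsilon\,\zeta'$. Here $\zeta'$ is an independent standard normal vector parallel to $\Pi$. So $-\log h_1$ is strongly convex with constant $1/(1+\epsilon)$, and the maximizer $x_1$ of $h_1$ lies in $\Pi$.

Jensen's inequality gives $h_1(x_1)\ge h_1(E\eta)\ge e^{-m/(2\epsilon)}$. Moreover, $h_1(x(C))\ge h_1(x_1)-2\omega$. Therefore

$$\exp\Big\{-\frac{|x(C)-x_1|^2}{2(1+\epsilon)}\Big\}\ge\frac{h_1(x(C))}{h_1(x_1)}\ge1-2\omega e^{m/(2\epsilon)}.$$

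We can thus choose $\delta_0$, independently of $C$, so that $|x(C)-x_1|\le t$ and $\Pr(|\zeta_C-\eta|>t)\le t$.

The density of $\eta+\sqrt\epsilon\,\zeta'$ is smooth and $(1+\epsilon)$-strongly log-concave, with mode $x_1$. At distance $r$ along any ray from $x_1$ in $\Pi$, it equals $\exp[-r^2/\{2(1+\epsilon)\}]$ times a nonincreasing function of $r$. In polar coordinates, this shows that $|\eta+\sqrt\epsilon\,\zeta'-x_1|$ is stochastically at most $\sqrt{1+\epsilon}\,\chi_m$. The lemma now follows from

$$|\zeta_C-x(C)|\le|\eta+\sqrt\epsilon\,\zeta'-x_1|+|\zeta_C-\eta|+\sqrt\epsilon\,|\zeta'|+|x_1-x(C)|.\qquad\square$$
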